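# Induced Gravitational Waves Determine the History of Ultra Slow-Roll Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational waves (GWs) induced by an ultra slow-roll (USR) phase of inflation may explain the signal seen by pulsar timing arrays (PTAs). Their spectrum is known to depend on the duration of the USR phase and the sharpness of its end. We prove that it determines the whole history. For single field models with an arbitrary piecewise smooth intermediate phase, the exact induced spectrum on any frequency interval fixes the curvature power spectrum on all scales and the function $a\sqrt{\epsilon}$ at all times. This holds for any tilt when some derivative of the background jumps at the start of that phase, even with unknown power law foregrounds. For infinitely smooth starts it holds for all but countably many tilts. For the standard USR model we obtain the oscillations of the high frequency tail explicitly, and they give the duration and sharpness separately. We also show that uniqueness fails for general spectra: distinct positive curvature spectra can induce exactly the same GWs.

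## 1 Introduction

PTAs have reported evidence for a stochastic background of GWs at nanohertz frequencies [1]. Supermassive black hole binaries are the standard explanation. Another possibility is that the waves were induced at second order by large curvature perturbations [2]. Such scalar induced gravitational waves (SIGWs) would probe a part of inflation that the CMB cannot reach.

A transient USR phase can supply the required enhancement. Firouzjahi and Talebian [3] studied a USR phase of duration $\Delta N$ between two slow-roll (SR) phases, with the exit controlled by the sharpness parameter $h$ of [4]. They computed the SIGWs numerically for four choices of $(h,\Delta N)$. The curves nearly coincide in the PTA band and have different high frequency tails, so they concluded that future observations can distinguish these parameters.

Later work has addressed reconstruction more generally. There are free spectrum and spline fits to PTA data [5, 6], and LISA forecasts using binned spectra, templates and a USR potential [7]. On the analytic side, the parameters of a constant-roll phase have been recovered from two peaks of the curvature spectrum [8], and a solvable smooth transition has been found [9]. All of these studies use finitely many parameters. To our knowledge, it has not been established whether different histories can induce the same GWs. The map is quadratic, and positivity of its kernel does not settle the question, because the difference of two spectra can change sign.

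In this paper we answer this question at the same order as [3], namely for Gaussian perturbations in a radiation era. Section 3 proves uniqueness for an infinite dimensional class of histories. Section 4 calculates the tail in the model of [3], and Section 5 constructs exact degeneracies outside our class.

We build on three earlier observations. Recovering the background from the *curvature* spectrum is an inverse scattering problem [10]. The resonance in the GW kernel multiplies the frequency of linear oscillations by $\sqrt3$ [11]. Logarithmic oscillations induce two harmonics [12]. The main new step is the passage from the GW spectrum back to the curvature spectrum.

## 2 The Setup

Let $r=-\tau>0$, where $\tau$ is conformal time, and let $z=a\sqrt{2\epsilon}\,M_P$. The variable $\psi=z\mathcal R$ obeys

$$\psi''+(k^2-U)\psi=0,\qquad U=z''/z, \tag{2.1}$$

where primes denote $d/dr$, and $\mathcal R$ and $\mathcal R'$ are continuous.

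By a *history* we mean a positive, continuous function $z(r)$ made of finitely many pieces, each $C^\infty$ up to its junctions, such that

$$z=z_i\,r^{\frac12-\nu}\quad (r\ge r_i),\qquad z=z_f\,r^{\frac12-\mu}+\tilde z_f\,r^{\frac12+\mu}\quad (r\le r_e). \tag{2.2}$$

Here $0<r_e<r_i$, $z_f>0$, $1<\nu<2$ and $\mu\ge1$. The large scale tilt is $n\equiv n_s-1=3-2\nu$. All these constants may differ between histories, and $z$ is arbitrary between $r_e$ and $r_i$. We say that the onset has *finite order* if some derivative of $z$, of any order, jumps at $r_i$.

The model of [3] has $\nu=\mu=3/2$, $\Delta N=\ln(r_i/r_e)$ and $h<0$. In its three successive stages,

$$z\propto r^{-1},\qquad z\propto r^2,\qquad z\propto r^{-1}\Big[\Big(1+\frac h6\Big)\frac{r^3}{r_e^3}-\frac h6\Big]. \tag{2.3}$$

Its onset has order one.

Let $\varphi(k,r)$ be the solution of (2.1) with $\varphi\simeq r^{1/2+\mu}$ as $r\to0$. It is entire in $k^2$. Let $\psi_\pm$ be the solutions that approach $e^{\pm ikr}$ as $r\to\infty$, which are Hankel solutions for $r>r_i$. Define $W_\pm=\psi_\pm\varphi'-\psi_\pm'\varphi$. The Bunch–Davies mode is $\psi_+/\sqrt{2k}$, and $\psi_+\simeq W_+r^{1/2-\mu}/(2\mu)$ as $r\to0$. The final power spectrum is therefore

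$$\mathcal P(k)=\frac{k^2\,W_+(k)W_-(k)}{(4\pi\mu z_f)^2}. \tag{2.4}$$

This formula continues $\mathcal P$ analytically to the plane cut along $k\le0$. We need three properties of this function.

First, the series for the Hankel functions gives

$$\mathcal P(k)=k^{n}\sum_{l=0}^{2}k^{2\nu l}E_l(k^2), \tag{2.5}$$

with $E_l$ entire. As $k\to0$, $\psi_+$ becomes proportional to $k^{1/2-\nu}z$. Hence $E_0(0)>0$ and

$$\psi_+/W_+\to z/(2\mu z_f). \tag{2.6}$$

Second, take $|k|\ge1$, $\operatorname{Im}k\ge0$ and fixed $r$. The Bessel asymptotics and Volterra iteration of (2.1) give

$$|\varphi|+|\varphi'/k|\le C|k|^{-\frac12-\mu}e^{r\operatorname{Im}k},\qquad |\psi_\pm|+|\psi_\pm'/k|\le Ce^{\mp r\operatorname{Im}k}. \tag{2.7}$$

They also give $W_+\simeq c_\mu k^{1/2-\mu}$ at large $|k|$, where $c_\mu\ne0$ depends only on $\mu$. Using (2.5) and reflection in the positive axis, we obtain

$$|\mathcal P(k)|\le C\big(|k|+|k|^{-1}\big)\,e^{T|\operatorname{Im}k|},\qquad T=2r_i,\quad |\arg k|\le\pi. \tag{2.8}$$

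Third, suppose that $z^{(j)}$ is the first derivative to jump at $r_i$. In every closed sector inside $0<\arg k<\pi/2$ there is then a complete asymptotic expansion

$$e^{iTk}\,\mathcal P(k)\sim k^{3-2\mu-j}\Big(c_0+\frac{c_1}{k}+\dots\Big),\qquad c_0\neq0. \tag{2.9}$$

To see this, apply the WKB expansion [13] on each smooth piece. It gives $\varphi$ as $k^{-1/2-\mu}e^{-ikr}$ times a series in $1/k$ with nonzero first term. The other WKB solution, excited at the junctions, is exponentially smaller. Now evaluate

$$W_\pm=\psi_\pm\varphi\,\big(\varphi'/\varphi-\psi_\pm'/\psi_\pm\big)$$

just above $r_i$. For $W_+$ the bracket is $-2ik+O(1)$. For $W_-$, both logarithmic derivatives follow from the Riccati series $-ik-U/(2ik)-\dots$, evaluated on opposite sides of $r_i$. The coefficient of $(2ik)^{-l}$ in this series is $-U^{(l-1)}$ plus terms with fewer derivatives. The bracket therefore starts with $[z^{(j)}]\,z^{-1}(2ik)^{1-j}$, where $[\,\cdot\,]$ denotes the jump. For $j=1$ this term comes directly from the matching condition. Substitution in (2.4) gives (2.9).

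**The power spectrum determines the history.** We adapt a classical argument of inverse scattering [14].

The function $W_+$ has no real zeros at $k\neq0$, because there $2ik\varphi=W_+^*\psi_+-W_+\psi_+^*$. A zero with $\operatorname{Im}k>0$ would make $\varphi$ normalizable, with $k^2\int|\varphi|^2=\int z^2|(\varphi/z)'|^2>0$, which is impossible.

Suppose two histories have the same $\mathcal P$. Its large $k$ behaviour fixes $\mu$ and $z_f$, so (2.4) fixes $|W_+|$ on the real axis. Dropping the subscript $+$, set

$$\Psi(k)=\varphi_2\,\psi_1/W_1-\varphi_1\,\psi_2/W_2$$

at fixed $r$. This function is analytic for $\operatorname{Im}k>0$. It is bounded near $k=0$ by (2.6) and is $O(1/k)$ at infinity by (2.7). It is real on the real axis, since $\operatorname{Im}(\psi/W)=k\varphi/|W|^2$. Reflection and Liouville's theorem give $\Psi=0$.

Thus $\psi/(W\varphi)$ is the same for both histories. Its $r$ derivative is $-1/\varphi^2$, so $\varphi_1=\varphi_2$ and $\psi_1/W_1=\psi_2/W_2$. Equation (2.6) now gives $z_1=z_2$.

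## 3 SIGWs and Uniqueness of the Inflationary History

Up to a known redshift factor, the GW energy density induced in the radiation era is $\Omega=B(\mathcal P,\mathcal P)$, where $B$ is the symmetric bilinear form [15]

$$B(F,G)(k)=\frac12\int_{-1}^1dt\int_1^\infty ds\;K(s,t)\,F(uk)\,G(vk),\qquad u=\frac{s+t}2,\quad v=\frac{s-t}2. \tag{3.1}$$

The kernel is

$$K=Q\Big[\Big(y\ln\frac{|3-s^2|}{3-t^2}-2\Big)^2+\pi^2y^2\,\theta(s-\sqrt3)\Big], \tag{3.2}$$

$$y=\frac{s^2+t^2-6}{s^2-t^2},\qquad Q=\frac{12\,(s^2-1)^2(1-t^2)^2y^2}{(s^2-t^2)^4}.$$

Three regions of the integral will matter.

- On the resonance $s=\sqrt3$ we have $y=-1$ and $Q=w(t)\equiv48(1-t^2)^2/(3-t^2)^4$. Its endpoints are at $u=u_\pm\equiv(\sqrt3\pm1)/2$.
- At large $s$, $K\simeq48(1-t^2)^2s^{-4}\ln^2s$. The full expansion contains $s^{-4},s^{-6},\dots$, with coefficients even in $t$ and quadratic in $\ln s$.
- Near the corner $(u,v)=(1,0)$, and symmetrically near $(0,1)$,

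$$K=\frac{[v^2-(u-1)^2]^2}{v^2}\,K_0(u,v^2),\qquad K_0\ \text{analytic},\quad K_0(1,0)=\tfrac13. \tag{3.3}$$

Our main result is the following.

> *Suppose that two histories have $\Omega_1=\Omega_2$ on some open interval of $k$. Then $\mathcal P_1=\mathcal P_2$ and $z_1=z_2$ everywhere, provided that either*
>
> *(a) both onsets have finite order, or*
>
> *(b) the tilt $n$ of one history lies outside a fixed countable set.*
>
> *In case (a) it is enough that $\Omega_1-\Omega_2$ be a finite sum of power laws on the interval.*

By Section 2 we only need to prove $\mathcal P_1=\mathcal P_2$. We start from

$$\Omega_1-\Omega_2=B(\mathcal P_1-\mathcal P_2,\ \mathcal P_1+\mathcal P_2). \tag{3.4}$$

For (a) we show that, if $\mathcal P_1\ne\mathcal P_2$, the resonance makes the right side grow exponentially at complex $k$. For (b) we use its expansion at small $k$.

**Continuation to complex frequency.** Let $F$ and $G$ be analytic and obey (2.8), with exponents $0\le T_F\le T_G=T$ and $T>0$. For $\operatorname{Re}k>0$, replace the range $s>\sqrt3$ in (3.1) by the ray $sk=\sqrt3k+\rho$, $\rho>0$. Along this ray $\operatorname{Im}(uk)$ and $\operatorname{Im}(vk)$ are constant, so the integral converges locally uniformly in $k$. Hence $B(F,G)$ is analytic for $\operatorname{Re}k>0$, and the assumed equality on an interval extends to that half plane.

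Now let $k$ be large in the sector $\Sigma=\{\pi/8\le\arg k\le3\pi/8\}$. Define

$$\Lambda=y\ln\frac{3-s^2}{3-t^2}-2,$$

continued from $1<s<\sqrt3$ into the lower half of the $s$ plane. Then $K=Q\Lambda^2$ before the resonance and $K=Q\Lambda^2-2\pi i\,yQ\Lambda$ after it.

We deform the paths of these two terms separately. For $Q\Lambda^2$, follow real $s$ up to $3/2$, move $sk$ vertically down to the real axis, and continue along that axis. For the other term, make the same descent from $s=\sqrt3$. Throughout the deformed region $\operatorname{Im}s\le0$, and $uk$ and $vk$ have positive real parts. No singularity is crossed.

On these paths $\operatorname{Im}(sk)=\sigma\operatorname{Im}k$ with $0\le\sigma\le\sqrt3$. By (2.8), the exponential growth rate of $FG$ per unit $\operatorname{Im}k$ is at most

$$\tfrac12\big(T_F|\sigma+t|+T|\sigma-t|\big).$$

This expression is convex in $\sigma$. It is at most $\Theta=u_+T+u_-T_F$ at $\sigma=\sqrt3$, and at most $\Theta/\sqrt3$ at $\sigma=0$. Everything except the beginning of the descent from $s=\sqrt3$ is therefore $O(e^{(\Theta-c)\operatorname{Im}k})$ for some $c>0$.

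On that descent put $sk=\sqrt3k-i\zeta$, and define

$$f(p)=e^{iTp}F(p),\qquad g(p)=e^{iTp}G(p),\qquad q=T-T_F,\qquad X(k)=\frac{k}{2\pi}e^{i\sqrt3Tk}B(F,G)(k).$$

Writing $t=2u-\sqrt3$ with $u$ now real, we have shown that

$$X(k)=\int_0^Zd\zeta\,e^{-T\zeta}\int_{u_-}^{u_+}du\;A\;f\big(uk-\tfrac{i\zeta}2\big)+O\big(e^{-(u_-q+c)\operatorname{Im}k}\big). \tag{3.5}$$

Here $Z=\delta|k|$ for a small fixed $\delta$, and

$$A=-yQ\Lambda\,g=(1-t^2)^2\Big[A_1\ln\frac k\zeta+A_2\Big]\,g\big((\sqrt3-u)k-\tfrac{i\zeta}2\big). \tag{3.6}$$

The functions $A_{1,2}$ are analytic in $(\zeta/k,t)$, and $(1-t^2)^2A_1=w(t)$ at $\zeta=0$. We may hold $Z$ fixed while $k$ ranges over a unit disc. Cauchy's estimate then allows us to differentiate (3.5), with a slightly smaller $c$.

**Case (a).** Suppose $\mathcal P_1\ne\mathcal P_2$, and let $T=\max(T_1,T_2)$. By (2.9), both functions $e^{iTp}(\mathcal P_1\pm\mathcal P_2)$ have complete expansions in real powers of $p$. At least one of these expansions is nonzero. Call that combination $G$, so that $g\simeq g_0p^\gamma$ with $g_0\ne0$. Call the other combination $F$.

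We use the following standard consequence of the Phragmén–Lindelöf theory [16]. If $\Phi\not\equiv0$ is bounded and analytic in the upper half plane, there is a $q\ge0$ such that $e^{q\operatorname{Im}p}|\Phi|$ is bounded and

$$\limsup_{\rho\to\infty}\rho^{-1}\ln|\Phi(\rho e^{i\vartheta})|=-q\sin\vartheta,\qquad0<\vartheta<\pi. \tag{3.7}$$

Apply this to $\Phi=pf/(p+i)^2$. Since $F$ is real on the positive axis, it obeys (2.8) with $T_F=T-q$. Moreover $q\le T$. Otherwise $pF/(p+1)^2$ would be bounded in the right half plane and exponentially small on its boundary, and so would vanish identically.

By hypothesis, $B(F,G)$ grows at most like a power in $\Sigma$. Hence, in the interior of $\Sigma$,

$$X\ \text{and its derivatives are at most a power of }|k|\text{ times }e^{-\sqrt3T\operatorname{Im}k}. \tag{3.8}$$

There are two possibilities, and both contradict (3.8).

The first is that $f\simeq f_0p^\beta$ with $f_0\neq0$. Then $q=0$, and dominated convergence in (3.5) gives

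$$X\simeq\frac{f_0g_0}{T}\,k^{\beta+\gamma}\ln k\int_{u_-}^{u_+}du\;w\,u^\beta(\sqrt3-u)^\gamma .$$

The integral is positive because $\beta$ and $\gamma$ are real. This contradicts (3.8).

The second is that $f$ decays faster than every power. Fix $m>1$. We claim that there are points $p_*\to\infty$ with $\arg p_*\to\pi/4$ such that

$$\begin{aligned}
&|f(p_*)|\ge e^{-(q+o(1))\operatorname{Im}p_*},\\
&|f(\lambda p_*-i\zeta/2)|\le|f(p_*)|\,\lambda^{-m}e^{(q+o(1))\zeta/2}\qquad(\lambda\ge1,\ \ 0\le\zeta\le\delta|p_*|/u_-),\\
&f(p_*-i\zeta/2)/f(p_*)\to e^{q\zeta/2}\qquad(\zeta\ \text{fixed}).
\end{aligned} \tag{3.9}$$

To construct them, put $\tilde f=e^{-iqp}f$. Take $m_0=m$ if $q=0$ and $m_0=-2$ if $q>0$. In either case $|p|^{m_0}\tilde f\to0$ in $\Sigma$. By (3.7) there are points $p_0=\rho e^{i\pi/4}$, with $\rho\to\infty$, at which $\ln|\tilde f(p_0)|=o(\rho)$. Choose $L=o(\rho)$ such that $\big|\ln|\tilde f(p_0)|\big|+\ln\rho=o(L)$. Let $p_*$ maximize

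$$|\tilde f(p)|\,|p|^{m_0}\exp\Big[-L\Big|\arg p-\frac\pi4\Big|-L\max\Big(0,\ln\frac\rho{|p|}\Big)\Big]$$

over $p\in\Sigma$ with $|p|\ge1$.

Comparison with the value at $p_0$ gives $\arg p_*\to\pi/4$, $|p_*|\ge(1-o(1))\rho$, and the first line of (3.9). The exponential weight does not decrease along outward rays, and its logarithm has gradient $O(L/|p|)$. Maximality therefore implies

$$|\tilde f(\lambda p_*+\xi)|\le|\tilde f(p_*)|\,\lambda^{-m_0}e^{o(1)|\xi|}$$

for $\lambda\ge1$ and complex $\xi$ up to a small fixed fraction of $|p_*|$. This gives the second line. When $q>0$ we also use $\lambda^2e^{-q(\lambda-1)\operatorname{Im}p_*}\le\lambda^{-m}$, which holds for large $p_*$. At $\lambda=1$, Cauchy's estimate on large circles gives $\tilde f(p_*+\xi)/\tilde f(p_*)\to1$, which is the third line.

Now apply $(k\partial_k)^3$ to (3.5). Acting on $f$, the operator $k\partial_k$ equals $u\partial_u$. We integrate by parts, writing $\mathcal DA=k\partial_kA-\partial_u(uA)$. Since $A$ has double zeros at $u_\pm$, a boundary term appears only at the third step:

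$$(k\partial_k)^3X=\int_0^Zd\zeta\,e^{-T\zeta}\Big\{\big[u^3(\partial_u^2A)f\big]_{u_-}^{u_+}+\int_{u_-}^{u_+}du\,(\mathcal D^3A)f\Big\}+O\big(e^{-(u_-q+c)\operatorname{Im}k}\big). \tag{3.10}$$

By (3.6) and Cauchy's estimate for $g$, both $\partial_u^2A$ and $\mathcal D^3A$ are bounded by $C|k|^\gamma(1+|\ln(k/\zeta)|)$.

Set $k=p_*/u_-$. Since $\partial_u^2w=96$ at $u_-$, equation (3.9) shows that the lower endpoint contributes

$$-\frac{96\,u_-^3\,g_0\,(u_+k)^\gamma\ln k}{T-q/2}\;f(p_*)\,\big(1+o(1)\big).$$

The upper endpoint and the integral together contribute at most

$$C|k|^\gamma\ln|k|\;|f(p_*)|\,\Big[\Big(\frac{u_-}{u_+}\Big)^m+\frac1{m-1}\Big],$$

with $C$ independent of $m$. For large enough $m$ they cannot cancel the lower endpoint. The error term in (3.10) is negligible by the first line of (3.9). Thus

$$|(k\partial_k)^3X|\ge e^{-(u_-q+o(1))\operatorname{Im}k}$$

along this sequence. Since $u_-q<\sqrt3T$, this contradicts (3.8) and proves case (a).

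**Case (b).** Define $M$ by

$$B(k^\alpha,k^\beta)=M(\alpha,\beta)\,k^{\alpha+\beta}. \tag{3.11}$$

Integrating the expansions of $K$ term by term continues $M$ meromorphically. The corners (3.3) give at most simple poles at $\alpha$ or $\beta=-4,-5,\dots$, with nonzero residue at $-4$. Large $s$ gives poles at $\alpha+\beta=3,5,\dots$, and the first of these is a triple pole.

Let $F=\sum F_\alpha k^\alpha$ and $G=\sum G_\beta k^\beta$ be linear combinations of spectra with the same irrational $\nu$. By (2.5), no sum $\alpha+\beta$ is an odd integer. As $k\to0$,

$$B(F,G)\sim\sum_{\alpha,\beta}F_\alpha G_\beta\,M(\alpha,\beta)\,k^{\alpha+\beta}+\sum_{j=3,5,\dots}k^j\,\Pi_j(\ln k), \tag{3.12}$$

where the $\Pi_j$ are polynomials of degree at most two.

To derive this, split (3.1) at $sk=1$, in any fixed unit.

- For $sk>1$, expand $K$ in $1/s$ and $FG$ in $kt$, at fixed $sk$. Odd powers of $t$ integrate to zero, so only terms of the second type arise.
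- For $sk<1$, insert the series for $F$ and $G$. Each monomial gives $Mk^{\alpha+\beta}$ minus its analytically continued integral over $s>1/k$. The latter again consists of terms of the second type.
- The remainder after truncating this series has the form $(sk)^J\,Y(sk,t/s)$, where $J$ is as large as we wish. For $s>2$, $Y$ and its derivatives in $t/s$ are bounded, and expansion in $1/s$ gives terms of the second type up to $O(k^J|\ln k|^3)$. The region $s<2$ contributes $O(k^J)$.

For any history, dominated convergence gives $\Omega\simeq M(n,n)E_0(0)^2k^{2n}$ as $k\to0$, with $M(n,n)>0$. Equal GW spectra therefore have the same $n$. Suppose that $n$ is irrational and $\mathcal P_1\neq\mathcal P_2$. The lowest power $k^\alpha$ in their difference has

$$\alpha=n+2j,\qquad3+2j,\qquad\text{or}\qquad6-n+2j,\qquad j=0,1,\dots$$

The lowest power in their sum is $k^n$. Equations (3.4) and (3.12) then require $M(\alpha,n)=0$.

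For each of these choices, $M(\alpha,n)$ is a meromorphic function of $n$ that is not identically zero. In the first two families it has a triple pole where $\alpha+n=3$. In the third it has a pole at $n=-4$. The zeros of these countably many functions, together with the rationals, form a countable set that does not depend on the histories. This proves case (b).

In particular, the exact spectrum in the PTA band fixes $h$, $\Delta N$ and $r_i$ in the model (2.3). It also distinguishes this model from every other history with an onset of finite order, even after an unknown power law from black hole binaries is added.

## 4 SIGWs at High Frequencies

For the model (2.3), the parameters can be read from the tail without analytic continuation. In this model

$$U=\frac2{r^2}-\sum_{j=i,e}\frac{b_j}{r_j}\,\delta(r-r_j),\qquad b_i=3,\quad b_e=\frac h2 .$$

Put $x_j=kr_j$. Matching across the two delta functions gives

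$$\mathcal P=\mathcal P_\infty\Big|(1-b_i\Gamma_{ii})(1-b_e\Gamma_{ee})-b_ib_e\Gamma_{ie}^2\Big|^2,\qquad\Gamma_{jl}=i\sqrt{x_jx_l}\;j_1(x_<)\,h_1^{(1)}(x_>). \tag{4.1}$$

Here $j_1$ and $h_1^{(1)}$ are spherical Bessel and Hankel functions, and $x_<$ and $x_>$ are the smaller and larger of $x_j,x_l$. The limit $k\to0$ gives $\mathcal P_\infty=36\,e^{6\Delta N}\mathcal P_{\rm CMB}/h^2$. The height of the tail alone therefore measures only $e^{3\Delta N}/|h|$.

Write $\mathcal P/\mathcal P_\infty=\sum_la_l(k)k^{-l}$, where the $a_l$ are trigonometric polynomials and $a_0=1$. We have

$$\Gamma_{jj}=\frac i{2x_j}\Big[1+x_j^{-2}+(1+i/x_j)^2e^{2ix_j}\Big],$$

while $\Gamma_{ie}^2$ contains only nonzero frequencies. It follows that

$$\frac{a_1}k=\sum_jb_j\frac{\sin2x_j}{x_j},\qquad\frac{\bar a_2}{k^2}=\sum_j\frac{b_j^2}{2x_j^2}, \tag{4.2}$$

where the bar denotes the mean. Also $\bar a_3=0$, because $\mathcal P$ is even in $k$.

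The remainder after $l=3$ is $O(k^{-7/2})$ for all $k>0$. By (3.3), it contributes $o(k^{-3})$ to $\Omega$, as do products of total order greater than three. The remaining terms have the form

$$k^{-l-l'}\iint du\,dv\;K\,u^{-l}v^{-l'}e^{ik(\omega_1u+\omega_2v)},\qquad l+l'\le3 .$$

If $\omega_1\ne\omega_2$, integrate by parts $3-l-l'$ times in $t$. This number is at most two, so the double zeros of $K$ at $t=\pm1$ remove the boundary terms. The resulting integrand is integrable by (3.3), and the Riemann–Lebesgue lemma makes the term $o(k^{-3})$. The same lemma disposes of all terms with $l+l'=3$. What remains is

$$\frac{\Omega}{\mathcal P_\infty^2}=M(0,0)+\sum_j\frac{b_j^2}{x_j^2}\Big[M(-2,0)-\frac12\iint du\,dv\,\frac K{uv}\cos(2x_js)\Big]+o(k^{-3}).$$

Near the resonance, with $\xi=s-\sqrt3$,

$$K\simeq w(t)\big[\ln^2(c_t|\xi|)+\pi^2\theta(\xi)\big],\qquad c_t=\frac{2\sqrt3\,e^2}{3-t^2}.$$

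After this singularity is subtracted with a smooth cutoff, the integrand has an integrable $s$ derivative and vanishes at $s=1$. It then contributes $o(1/k)$ to the last integral. For the singular part we use the Fourier transform, valid for $\omega>0$,

$$\int d\xi\,e^{-i\omega\xi}\big[\ln^2(c_t|\xi|)+\pi^2\theta(\xi)\big]=\frac{2\pi}\omega\Big(\ln\frac\omega{c_t}+\gamma_E-\frac{i\pi}2\Big), \tag{4.3}$$

where $\gamma_E$ is Euler's constant. The result is

$$\boxed{\begin{aligned}\frac{\Omega}{\mathcal P_\infty^2}={}&M(0,0)+M(-2,0)\sum_{j=i,e}\frac{b_j^2}{x_j^2}\\&-\mathcal C\sum_{j=i,e}\frac{b_j^2}{x_j^3}\Big[(\ln x_j-\kappa)\cos(2\sqrt3\,x_j)-\frac\pi2\sin(2\sqrt3\,x_j)\Big]+o(k^{-3}).\end{aligned}} \tag{4.4}$$

Here $M(0,0)\simeq0.822$ is the known scale invariant value [15], $M(-2,0)$ is a positive convergent integral, and

$$\mathcal C=48\pi\int_{-1}^1\frac{(1-t^2)^2}{(3-t^2)^5}\,dt=\frac\pi{54}\Big[\frac{23}{\sqrt3}\ln(2+\sqrt3)-2\Big]\simeq0.90,$$

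$$\kappa=2-\gamma_E+\ln\sqrt3-\frac{48\pi}{\mathcal C}\int_{-1}^1\frac{(1-t^2)^2\ln(3-t^2)}{(3-t^2)^5}\,dt\simeq0.95 .$$

The last value follows by expanding the integrand in $t^2/3$.

The factor $\sqrt3$ in the frequencies agrees with [11]. Equation (4.4) supplies the amplitudes, the phases and the decay law $k^{-3}\ln k$ for this model. The ratio of the first frequency to the second is $e^{\Delta N}$. The ratio of the second $k^{-3}\ln k$ coefficient to the first is $h^2e^{3\Delta N}/36$. Together they give $\Delta N$ and $h$ without the CMB normalization, although the second oscillation is weak for mild transitions.

## 5 Exactly Degenerate Spectra

Uniqueness does not follow from the kernel and positivity alone. Consider

$$\mathcal P_\pm(k)=\mathcal P_*\,(k/k_*)^n\Big[1\pm\varepsilon\cos\big(\omega\ln(k/k_*)\big)\Big],\qquad0<\varepsilon<1. \tag{5.1}$$

These positive spectra oscillate on all scales, so they do not arise from histories of the form (2.2). By (3.4),

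$$\Omega_+-\Omega_-=4\varepsilon\mathcal P_*^2\operatorname{Re}\big[M(n+i\omega,n)\,(k/k_*)^{2n+i\omega}\big].$$

We show that *for every $\delta>0$ there are infinitely many pairs $(n,\omega)$ with $-\delta<n<0$ for which $\Omega_+=\Omega_-$ at all $k$.*

We may assume $\delta\le1/2$. Write

$$M(n+i\omega,n)=\int_0^\infty du\,u^{n+i\omega}I(u),\qquad I(u)=\int_{|1-u|}^{1+u}dv\,K\,v^n .$$

The function $I$ is smooth except at $u=1$ and $u=u_\pm$. It is $O(u^3)$ near zero and $O(u^{n-4}\ln^2u)$ at infinity, and these bounds survive repeated application of $u\partial_u$. Only the three singular points contribute to the expansion at large $\omega$.

At $u=1$, integrate (3.3) term by term in $v$. The nonsmooth part of $I$ is $|u-1|^{3+n}$ times an analytic function, whose value at $u=1$ is $8/[3(1-n^2)(3+n)]$. Its contribution is $D(n)\,\omega^{-4-n}+O(\omega^{-5-n})$, where

$$D(n)=\frac{16\cos(\pi n/2)\,\Gamma(3+n)}{3(1-n^2)}>0 .$$

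Near $u_\pm$ we have $w\simeq12(1\mp t)^2$. Use $s$ as the integration variable, so that the relevant endpoint is $s=2u\mp1$. Differentiating three times gives

$$I'''(u)=\mp192\,u_\mp^{\,n}\ln^2|u-u_\pm|+\dots$$

The omitted terms are a single logarithm, a step and an absolutely continuous function. Their localized Fourier transforms are $O(1/\omega)$. Three integrations by parts, together with (4.3) and $u_+u_-=1/2$, give

$$\omega^4M(n+i\omega,n)=D(n)\,\omega^{-n}+384\pi i\,2^{-n}\big(u_+^{4+i\omega}-u_-^{4+i\omega}\big)\ln\omega+O(1), \tag{5.2}$$

uniformly for $-\delta\le n\le0$.

For a large integer $j$, consider the rectangle

$$-\delta\le n\le0,\qquad\frac\pi4\le\omega\ln u_+-2\pi j\le\frac{3\pi}4 .$$

Since $(u_-/u_+)^4<1/100$, the imaginary part of (5.2) is positive on the side with the smallest $\omega$ and negative on the opposite side. The real part is negative at $n=0$, where $\ln\omega$ dominates. It is positive at $n=-\delta$, where $\omega^\delta$ dominates.

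The Poincaré–Miranda theorem states that two continuous functions on a rectangle have a common zero if they change sign between the two respective pairs of opposite sides. Each of these rectangles therefore contains a zero of $M(n+i\omega,n)$, which proves the claim.

## 6 Summary and Discussions

The numerical results of [3] indicated that SIGWs can distinguish the duration and sharpness of a USR phase. We have shown that the induced spectrum on any frequency interval determines the entire function $z(\tau)$, for histories of the form (2.2) under either condition of Section 3. When the Hubble rate $H$ is constant, this is the full profile $\epsilon(\tau)/H^2$. For the original model, (4.4) gives the two parameters directly. The spectra (5.1) show that some restriction on the curvature spectrum is necessary, even with perfect data at all frequencies.

The uniqueness result concerns exact spectra. Continuation from a narrow band amplifies errors, which is consistent with the near coincidence of the curves in [3]. We have given neither error bars nor a new fit to PTA data.

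Our proof does not cover histories that depart from a power law at all early times, or infinitely smooth onsets at the exceptional tilts. As in [3], we have left out non-Gaussianity, loop corrections and changes of the equation of state such as the QCD crossover. Including these effects, and finding how accurately the history can be recovered from noisy data, remain open problems.

## References

[1] G. Agazie et al. [NANOGrav], Astrophys. J. Lett. **951**, L8 (2023); D. J. Reardon et al., Astrophys. J. Lett. **951**, L6 (2023); J. Antoniadis et al., arXiv:2306.16214; H. Xu et al., arXiv:2306.16216.

[2] K. N. Ananda, C. Clarkson and D. Wands, Phys. Rev. D **75**, 123518 (2007); D. Baumann, P. J. Steinhardt, K. Takahashi and K. Ichiki, Phys. Rev. D **76**, 084019 (2007).

[3] H. Firouzjahi and A. Talebian, JCAP **10**, 032 (2023), arXiv:2307.03164.

[4] Y. F. Cai, X. Chen, M. H. Namjoo, M. Sasaki, D. G. Wang and Z. Wang, JCAP **05**, 012 (2018).

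[5] Z. Yi, Z.-Q. You and Y. Wu, JCAP **01**, 066 (2024), arXiv:2308.05632.

[6] A. Ghaleb et al., "Bayesian reconstruction of primordial perturbations from induced gravitational waves," arXiv:2505.22534.

[7] J. El Gammal et al. [LISA Cosmology Working Group], JCAP **05**, 062 (2025), arXiv:2501.11320.

[8] H. Motohashi, S. Pi, Y. Tada and J. Wang, arXiv:2606.24111.

[9] D. Cruces, M. He, S. Pi, J. Wang, M. Yamaguchi and Y. Zhu, arXiv:2603.17465.

[10] S. Habib, K. Heitmann and G. Jungman, Phys. Rev. Lett. **94**, 061303 (2005).

[11] J. Fumagalli, S. Renaux-Petel and L. T. Witkowski, arXiv:2012.02761.

[12] J. Fumagalli, S. Renaux-Petel and L. T. Witkowski, arXiv:2105.06481.

[13] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chapters 7 and 10.

[14] N. Levinson, Danske Vid. Selsk. Mat.-Fys. Medd. **25**, no. 9 (1949); C. Bennewitz, Commun. Math. Phys. **218**, 131 (2001).

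[15] K. Kohri and T. Terada, Phys. Rev. D **97**, 123532 (2018); J. R. Espinosa, D. Racco and A. Riotto, JCAP **09**, 012 (2018).

[16] R. P. Boas, *Entire Functions* (Academic Press, 1954), Chapters 5–7.
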